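\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\epsilon}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\im}{Im}

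\title[Limiting measures of translated rational points]{The limiting measures of translated rational points on expanding closed horocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the limiting measures of the point sets $\{x+j/n+iy_n: 0\le j<n\}$ on the modular surface. For every sequence with $n^2y_n\to0$ and almost every $x$, they form one explicit compact set, which contains all the measures that can arise for any translate and any heights. Burrin, Shapira and Yu had obtained some of these measures for specially constructed sequences. We also find the sharp ranges of equidistribution for all $x$ and for almost all $x$, without the Ramanujan conjecture, give a criterion that applies to every sequence $y_n\to0$, and prove sharp logarithm laws for the escape to the cusp. All results hold for primitive rational points as well.
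\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Long closed horocycles on the modular surface are equidistributed \cite{Sar81}. It is natural to ask how much of this survives when each horocycle is replaced by a finite sample of its points. Hejhal \cite{Hej96} investigated evenly spaced samples, and Marklof and Str\"ombergsson \cite{MS03} treated Kronecker sequences. Primitive rational points were studied by Demirci Akarsu \cite{DA14}, Einsiedler--Luethi--Shah \cite{ELS20}, Luethi \cite{Lue21} and Jana \cite{Jan21}.

Burrin, Shapira and Yu \cite{BSY22} considered the rational points with denominator $n$ on the horocycle of height $y_n$, all shifted by the same number $x$. They discovered that a random shift need not produce equidistribution. Their main theorem provides sequences $\{y_n\}$, decaying as fast as one likes, for which almost every $x$ has the hyperbolic area, the zero measure and some singular measures among its limits. These sequences are built by an induction that gives no control on their size. The theorem therefore says nothing about a given sequence such as $y_n=n^{-3}$, and it does not say which other limits occur.

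Our main result, Theorem \ref{thm:main}, settles both points. The phenomenon occurs for \emph{every} sequence with $n^2y_n\to0$, and for almost every $x$ the set of limits is an explicit set that does not depend on the sequence. We also describe how equidistribution breaks down near $y_n=n^{-2}$.

\subsection{Context of the present paper}
Let $\G=\mathrm{SL}_2(\Z)$ and $\cM=\G\backslash\bH$, and let $\mu_\cM$ be the hyperbolic area normalized to have mass one. For $Y>0$ let $\mu_Y$ be the uniform probability measure on the closed horocycle $\G(\R+iY)$. Put $J_n=\Z/n\Z$ and $J_n^{\pr}=(\Z/n\Z)^\times$. A superscript $*$ stands either for no superscript or for $\pr$, and each statement is made for both choices. We study the sets and probability measures
\[
\cR^*_n(x,y)=\{\G(x+\tfrac jn+iy):j\in J_n^*\},\qquad
\delta^*_{n,x,y}(\Psi)=\frac1{|J_n^*|}\sum_{j\in J_n^*}\Psi(x+\tfrac jn+iy).
\]
Let $\cP$ be the compact space of measures on $\cM$ of mass at most one, with convergence tested on $C_c(\cM)$. Given a sequence $\{y_n\}$, we write $\Lim^*(x)\subset\cP$ for the set of accumulation points of $\{\delta^*_{n,x,y_n}\}$. To measure escape to the cusp, fix $w_0\in\cM$ and set
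\[
D_n^*(x)=\min_{w\in\cR_n^*(x,y_n)}d_\cM(w_0,w),\qquad
\Lambda^*(x)=\limsup_{n\to\infty}\frac{D_n^*(x)}{\log\log n},
\]
where $d_\cM$ is the hyperbolic distance.

To our knowledge, the best earlier results for general translates are the following ones from \cite[\S\S1.2--1.3]{BSY22}. Here $\theta=7/64$ is the Kim--Sarnak exponent towards the Ramanujan conjecture.
\begin{itemize}
\item If $y_n\asymp n^{-\alpha}$ with $0<\alpha<2/(1+2\theta)=64/39$, equidistribution holds for every $x$. For rational $x$ the range extends to $\alpha<2$, under a congruence restriction on $n$.
\item If $y_n\asymp n^{-2}(\log n)^{-\beta}$ with $0<\beta<2$, then $\Lambda^*(x)\ge\min\{\beta,2-\beta\}$ almost surely.
\item There exist arbitrarily rapidly decaying sequences such that, almost surely, $\Lambda^*(x)\ge1$ and $\Lim(x)$ contains $\mu_\cM$, $0$, and finitely many prescribed measures $\nu_{m,Y}$ (defined below) with $m^2Y>1$.
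\end{itemize}

\subsection{Statements of the results}
For $m\in\N$ and $Y>0$ define
\begin{equation}\label{eq:nu}
\nu^*_{m,Y}=\frac1{|J_m^*|}\sum_{j\in J_m^*}\mu_{\gcd(j-1,m)^2Y}.
\end{equation}
Thus $\nu_{m,Y}=\frac1m\sum_{d\mid m}\varphi(m/d)\mu_{d^2Y}$ is the measure introduced in \cite{BSY22}. Our first result says that $\delta^*_{n,x,y}$ is always close to one of these measures. For $z=x+iy$ and a reduced fraction $r=a/q$, put
\[
Y_n(z;r)=\frac{y}{\lcm(n,q)^2|z-r|^2},\qquad
m_n(q)=\prod_{\substack{p^k\|n\\ v_p(q)\le k}}p^k,\qquad
m^{\pr}_n(q)=\prod_{\substack{p^k\|n\\ v_p(q)=k}}p^k.
\]
The \emph{parameters} of $r$ are $(m,Y)=(m_n^*(q),Y_n(z;r))$. The parameters of $r=\infty$ are $(1,y)$, and we set $Y_n(z;\infty)=y$. Let $Y_n(z)$ be the maximum of $Y_n(z;r)$ over $r\in\Q\cup\{\infty\}$, and call $r$ \emph{maximal} if it attains this maximum. Since $\lcm(n,q)\ge n$ and $|z-r|\ge y$,
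\begin{equation}\label{eq:trivial}
Y_n(z;r)\le \frac1{n^2y}\qquad(r\in\Q).
\end{equation}

\begin{Thm}\label{thm:approx}
Let $\Psi\in C_c^\infty(\cM)$ and $\e>0$. Let $n\in\N$ and $z=x+iy\in\bH$, and let $r\in\Q\cup\{\infty\}$ have parameters $(m,Y)$. Then
\begin{align}
\delta^*_{n,x,y}(\Psi)&=\nu^*_{m,Y}(\Psi)+O_{\Psi,\e}\big(n^{-1+\e}Y^{-1}\big),\label{eq:near}\\
\delta^*_{n,x,y}(\Psi)&=\mu_\cM(\Psi)+O_{\Psi,\e}\big(n^{\theta+\e}Y_n(z)^{1/2}\big).\label{eq:far}
\end{align}
If $r$ is maximal, then
\begin{equation}\label{eq:both}
\delta^*_{n,x,y}(\Psi)=\nu^*_{m,Y}(\Psi)+O_\Psi(n^{-1/4}).
\end{equation}
\end{Thm}

It follows that equidistribution holds for every $x$ when $y_n\asymp n^{-\alpha}$ with $0<\alpha<2$. The true thresholds are finer, and they are different for all $x$ and for almost all $x$. Let $\varrho$ be Dickman's function and $\gamma$ Euler's constant. For $u\in[0,\infty]$ put
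\[
F(u)=e^{-\gamma}\int_0^u\varrho(v)\,dv,\qquad \cI_u=\{t\mu_\cM:F(u)\le t\le1\}.
\]
The function $F$ increases strictly from $F(0)=0$ to $F(\infty)=1$. Hence $\cI_u=\{\mu_\cM\}$ only when $u=\infty$.

\begin{Thm}\label{thm:range}
Suppose that $y_n\to0$ and $n^2y_n\to\infty$, and let $u\in[0,\infty]$.
\begin{enumerate}
\item If $\log(n^2y_n)/\log\log n\to2u$, then $\Lim^*(x)\subset\cI_u$ for every $x$, with equality on a dense $G_\delta$ set.
\item If $\log(n^2y_n)/\log\log\log n\to2u$, then $\Lim^*(x)=\cI_u$ for almost every $x$.
\end{enumerate}
\end{Thm}

For the main theorem we extend \eqref{eq:nu} to supernatural numbers $N=\prod_pp^{e_p}$, where $0\le e_p\le\infty$. Let $V_p$ be independent random variables with values in $\Z_{\ge0}$ and $\bP(V_p\ge k)=1/|J^*_{p^k}|$. Set
\[
G_N=\prod_pp^{\min\{V_p,e_p\}}\in\N\cup\{\infty\},\qquad
\nu^*_{N,Y}=\sum_{d\in\N}\bP(G_N=d)\,\mu_{d^2Y}.
\]
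For $m\in\N$ the variable $G_m$ has the law of $\gcd(j-1,m)$ with $j$ uniform in $J_m^*$, so this agrees with \eqref{eq:nu}. For $0<C\le\infty$ let
\[
\cL^*_C=\{t\mu_\cM:0\le t\le 1\}\cup\{t\nu^*_{N,Y}:0\le t\le1,\ N\text{ supernatural},\ Y\in(0,\infty),\ Y\le C\}.
\]

\begin{Thm}\label{thm:main}
Let $\{y_n\}$ be any sequence of positive numbers. Then $\Lim^*(x)\subset\cL^*_\infty$ for every $x$. Moreover:
\begin{enumerate}
\item If $n^2y_n\to0$, then $\Lim^*(x)=\cL^*_\infty$ for almost every $x$.
\item If $n^2y_n\to c\in(0,\infty)$, then $\Lim^*(x)\subset\cL^*_{1/c}$ for every $x$, with equality for almost every $x$.
\end{enumerate}
\end{Thm}

No monotonicity or other regularity is assumed in (1). One cannot replace ``almost every'' by ``every'' there, since rational translates escape to the cusp \cite[\S1.2]{BSY22}.

\subsection{Discussion of the results}
The almost sure assertions above come from a criterion that applies to all sequences $y_n\to0$. We use the metric $\dist$ on $\cP$ fixed in \S\ref{sec:horo}. For $\nu\in\cP$, $\e>0$ and $q\in\N$, let $R^*_{\nu,\e}(q)$ be the supremum of those $\xi\ge0$ for which some $n\in\N$ satisfies
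\begin{equation}\label{eq:R}
Y:=\frac{y_n}{\lcm(n,q)^2(\xi^2+y_n^2)}\ge n^{-1/2}
\qquad\text{and}\qquad
\dist\big(\nu^*_{m_n^*(q),Y},\nu\big)<\e.
\end{equation}
If there is no such $\xi$, we put $R^*_{\nu,\e}(q)=0$.

\begin{Thm}\label{thm:criterion}
Let $y_n\to0$. Then for almost every $x$,
\[
\Lim^*(x)=\{\mu_\cM\}\cup\Big\{\nu\in\cP:\sum_{q\ge1}\varphi(q)R^*_{\nu,\e}(q)=\infty\text{ for every }\e>0\Big\}.
\]
In particular, the set of $x$ for which equidistribution holds has measure zero or one.
\end{Thm}

In \cite[\S7.2]{BSY22} it is left open whether a generic translate can escape faster than $\log\log n$. It cannot. The lower bound $\Lambda^*(x)\ge1$ obtained there is thus an equality. For polynomially decaying heights the constant is smaller.

\begin{Thm}\label{thm:loglaw}
Let $y_n\to0$. For almost every $x$ we have $\Lambda^*(x)\le1$, and
\begin{enumerate}
\item $\Lambda^*(x)=\dfrac{1+\log\log2}{\log2}=0.9139\ldots$ if $y_n\asymp n^{-\alpha}$ with $\alpha>2$;
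\item $\Lambda^*(x)=\min\{\beta,1\}$ if $y_n\asymp n^{-2}(\log n)^{-\beta}$ with $\beta>0$.
\end{enumerate}
\end{Thm}

We now describe the proofs and their sources. The estimate \eqref{eq:near} is elementary. It extends the symmetry relations of \cite[\S3.3, \S7.3]{BSY22}, which require $\gcd(n^2,q)\mid n$, to all cusps. For \eqref{eq:far} we write $\delta^*_{n,x,y}$ as a combination of Hecke orbits. The link with Hecke points is well known \cite{COU01,GM03}, and Hecke operators are used for a second moment in \cite[\S5]{BSY22}. Here we apply them pointwise and keep track of the height of the base point. The useful ranges of \eqref{eq:near} and \eqref{eq:far} overlap, which is why the Ramanujan conjecture is not needed. The resulting dichotomy is similar in spirit to the effective form of Dani's theorem in \cite{SU15}.

Theorem \ref{thm:approx} leaves us with the problem of approximating $x$ by fractions $a/q$ with $q$ essentially a multiple of $n$. Such fractions already appear in an argument of Str\"ombergsson reported in \cite[\S7.2]{BSY22}. Both that argument and the main argument of \cite{BSY22} make the events for different $n$ almost independent by choosing the heights far apart. For a given sequence the events can be strongly correlated. We index them by $q$ instead of $n$ and apply the Duffin--Schaeffer theorem of Koukoulopoulos and Maynard \cite{KM20}. It then remains to count denominators with a divisor in a prescribed set. For Theorem \ref{thm:loglaw} the count is supplied by Ford \cite{For08}. This count, the multiplication table problem, enters a different Diophantine question in \cite{BBRR17}.

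We do not describe the exceptional null sets. In particular, we do not know whether some $x$ gives equidistribution along the full sequence when $y_n=n^{-\alpha}$ with $\alpha>2$.

\subsection*{Structure of the paper}
Section \ref{sec:pre} lists the results that we quote. Theorem \ref{thm:approx} is proved in Section \ref{sec:approx}, and the limits of the measures $\nu^*_{m,Y}$ are found in Section \ref{sec:limits}. Sections \ref{sec:criterion}, \ref{sec:range}, \ref{sec:main} and \ref{sec:loglaw} prove Theorems \ref{thm:criterion}, \ref{thm:range}, \ref{thm:main} and \ref{thm:loglaw}, in that order.

\subsection*{Notation}
The letter $p$ denotes a prime, and $v_p$ is the $p$-adic valuation. We write $\varphi(n)$, $\mu(n)$, $\tau(n)$ and $\omega(n)$ for Euler's function, the M\"obius function, the number of divisors and the number of prime divisors. We use freely the bounds $2^{\omega(n)}\le\tau(n)\ll_\e n^\e$ and $\varphi(n)\gg n/\log\log(3n)$. Implied constants may depend on the test function $\Psi$, the point $w_0$ and the sequence $\{y_n\}$. We abbreviate $z_n=x+iy_n$.

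\section{Preliminaries}\label{sec:pre}

\subsection{Heights and a Sobolev inequality}
For $w\in\bH$ let $\hgt(w)=\max_{g\in\G}\im(gw)$. Then $\hgt(w)=\im w$ whenever $\im w\ge1$, and
\begin{equation}\label{eq:distance}
d_\cM(w_0,\G w)=\log\hgt(w)+O(1).
\end{equation}
Let $\Delta$ be the hyperbolic Laplacian. For smooth $\Phi$ on $\bH$, the local elliptic estimate bounds $|\Phi(w)|^2$ by an absolute constant times the integral of $|\Phi|^2+|\Delta\Phi|^2$ over the unit ball around $w$. This ball covers each point of $\cM$ at most $O(\hgt(w))$ times. So if $\Phi$ is $\G$-invariant,
\begin{equation}\label{eq:sobolev}
|\Phi(w)|\ll\hgt(w)^{1/2}\big(\|\Phi\|_{L^2(\cM)}+\|\Delta\Phi\|_{L^2(\cM)}\big).
\end{equation}

\subsection{Hecke operators}
The operators
\[
T_k\Phi(w)=k^{-1/2}\sum_{ad=k}\ \sum_{b\bmod d}\Phi\Big(\frac{aw+b}d\Big)
\]
commute with $\Delta$. On the functions of mean zero in $L^2(\cM)$, the norm of $T_k$ is at most $\tau(k)k^\theta$. This follows from the spectral decomposition \cite[Chapters 7--8]{Iwa02} and the Kim--Sarnak bound \cite{KS03}. Together with \eqref{eq:sobolev} it gives, for $\Psi\in C_c^\infty(\cM)$ and $\Psi_0=\Psi-\mu_\cM(\Psi)$,
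\begin{equation}\label{eq:hecke}
|T_k\Psi_0(w)|\ll\tau(k)k^\theta\hgt(w)^{1/2}.
\end{equation}

\subsection{Equidistribution of closed horocycles}\label{sec:horo}
By Sarnak's theorem \cite{Sar81}, for $\Psi\in C_c^\infty(\cM)$ and $Y>0$,
\begin{equation}\label{eq:sarnak}
\mu_Y(\Psi)=\mu_\cM(\Psi)+O(Y^{1/2}).
\end{equation}
For $m\in\N$ we have $\bE\, G_m=\sum_{d\mid m}\varphi(d)/|J_d^*|\le\tau(m)$. Therefore
\begin{equation}\label{eq:nusarnak}
\nu^*_{m,Y}(\Psi)=\mu_\cM(\Psi)+O(\tau(m)Y^{1/2}).
\end{equation}
Fix functions $\Psi_i\in C_c^\infty(\cM)$, $i\ge1$, that span a dense subspace of $C_0(\cM)$ and have supremum norm and Lipschitz constant at most one. We metrize $\cP$ by $\dist(\nu,\nu')=\sum_i2^{-i}|\nu(\Psi_i)-\nu'(\Psi_i)|$. The points $t+iY$ and $t+iY'$ are at distance $|\log(Y/Y')|$, so
\begin{equation}\label{eq:lip}
\dist(\nu^*_{m,Y},\nu^*_{m,Y'})\le|\log(Y/Y')|.
\end{equation}
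An error term $o(1)$ in an identity between measures refers to this metric.

\subsection{Limsup sets and divisors}
We need three further results.

\begin{Thm}[{Koukoulopoulos--Maynard \cite[Theorem 1]{KM20}}]\label{thm:KM}
Let $R:\N\to[0,\infty)$ satisfy $\sum_q\varphi(q)R(q)=\infty$. Then for almost every $x$ there are infinitely many reduced fractions $a/q$ with $|x-a/q|\le R(q)$.
\end{Thm}

\begin{Lem}[Cassels \cite{Cas50}; see also \cite{Gal61}]\label{lem:cassels}
Let $I_k$ be intervals with $|I_k|\to0$, and let $U_k\subset I_k$ be measurable with $|U_k|\ge c|I_k|>0$ for a fixed $c$. Then almost every point of $\limsup I_k$ lies in $\limsup U_k$.
\end{Lem}

Indeed, no point of $\limsup I_k$ is a density point of the complement of $\bigcup_{k\ge k_0}U_k$.

\begin{Thm}[{Ford \cite[Corollary 2]{For08}}]\label{thm:ford}
Let $\cD(X,M)$ be the set of positive integers $q\le X$ with a divisor in $(M,2M]$. For $1\le M\le X/2$ and $Z=\min\{M,X/M\}+3$,
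\[
|\cD(X,M)|\asymp\frac X{(\log Z)^\eta(\log\log Z)^{3/2}},\qquad\text{where }\ \eta=1-\frac{1+\log\log2}{\log2}.
\]
\end{Thm}

\section{Approximation by closed horocycles}\label{sec:approx}
In this section we prove Theorem \ref{thm:approx}. For a function $\Phi$ on $\cM$ let
\[
S_k(z;\Phi)=\sum_{j\bmod k}\Phi(z+j/k).
\]
We pass to primitive points by means of the identity
\begin{equation}\label{eq:mobius}
\sum_{j\in J_n^{\pr}}f(j/n)=\sum_{k\mid n}\mu(n/k)\sum_{j\bmod k}f(j/k),
\end{equation}
valid for any function $f$ on $\Q/\Z$.

\subsection{Points close to a cusp}
\begin{proof}[Proof of \eqref{eq:near}]
The function $t\mapsto\Psi(t+iY')$ on $\R/\Z$ has derivative $O(1/Y')$. Hence for every $k\in\N$ and $t\in\R$,
\begin{equation}\label{eq:riemann}
S_k(t+iY';\Psi)=k\mu_{Y'}(\Psi)+O(1/Y').
\end{equation}
This and \eqref{eq:mobius} settle the case $r=\infty$.

Now let $r=a/q$ and $\zeta=z-r$. Let $u/w$ be a reduced fraction, and let $\bar u$ be an inverse of $u$ modulo $w$. The matrix in $\G$ with rows $(-\bar u,(u\bar u-1)/w)$ and $(w,-u)$ shows that
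\begin{equation}\label{eq:symmetry}
\G\Big(\frac uw+\zeta\Big)=\G\Big(-\frac{\bar u}w-\frac1{w^2\zeta}\Big).
\end{equation}
The point on the right has imaginary part $h(u/w):=y/(w^2|\zeta|^2)$.

Put $L=\lcm(n,q)$, $s=L/n$ and $b=aL/q$. Then $\gcd(b,s)=1$, and $m_n(q)$ is the largest divisor of $n$ coprime to $s$. We have $r+j/n=(b+sj)/L$. As $j$ runs over $J_n$, the numerator runs once over the classes modulo $L$ that are congruent to $b$ modulo $s$. The denominator of $r+j/n$ is $L/d_j$, where
\[
d_j=\gcd(b+sj,L)=\gcd(b+sj,m_n(q)).
\]
Consequently
\begin{equation}\label{eq:heights}
h(r+j/n)=d_j^2Y.
\end{equation}

Fix $d\mid m_n(q)$ and put $w=L/d$, which is a multiple of $s$. The fractions $r+j/n$ with $d_j=d$ are the $u/w$ with $u\in(\Z/w\Z)^\times$ and $du\equiv b\pmod s$. So $v=-\bar u$ runs over the units modulo $w$ lying in one fixed invertible class modulo $s$. Within this class, the indicator function of the units is $\sum\mu(e)\mathbf 1_{e\mid v}$, summed over the squarefree $e\mid w$ coprime to $s$. Every such $e$ divides $n$. For each $e$, the number $v$ is confined to one class modulo $es$, and $es\mid w$. The corresponding points $v/w$ are thus equally spaced in $\R/\Z$. By \eqref{eq:symmetry} and \eqref{eq:riemann},
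\[
\sum_{j:\,d_j=d}\Psi(z+j/n)=\#\{j:d_j=d\}\,\mu_{d^2Y}(\Psi)+O\Big(\frac{\tau(n)}{d^2Y}\Big).
\]
Summing over $d$ gives
\begin{equation}\label{eq:full}
S_n(z;\Psi)=\sum_{j\bmod n}\mu_{h(r+j/n)}(\Psi)+O\Big(\frac{\tau(n)}{Y_n(z;r)}\Big).
\end{equation}
The function $h$ does not depend on $n$, and $Y_k(z;r)\ge Y_n(z;r)$ for $k\mid n$. We may therefore insert \eqref{eq:full}, for each $k\mid n$, into \eqref{eq:mobius}. For both choices of $*$ we obtain
\[
\delta^*_{n,x,y}(\Psi)=\frac1{|J_n^*|}\sum_{j\in J_n^*}\mu_{d_j^2Y}(\Psi)+O\Big(\frac{\tau(n)^2}{\varphi(n)Y}\Big).
\]

It remains to check that $d_j$ has the law of $G_m$ when $j$ is uniform in $J_n^*$. For $J_n$ this holds because $b+sj$ is uniform modulo $m_n(q)$. Now let $j\in J_n^{\pr}$. If $p$ divides $m_n(q)$ but not $m=m_n^{\pr}(q)$, then $v_p(q)<v_p(n)$. Thus $p\mid b$ and $p\nmid sj$, so $p\nmid d_j$. Modulo $m$, both $b$ and $s$ are units. Hence $d_j=\gcd(j'-1,m)$, where $j'=-sb^{-1}j$ is uniform in $J_m^{\pr}$.
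\end{proof}

\subsection{Relation to Hecke operators}
\begin{proof}[Proof of \eqref{eq:far}]
The definition of $T_k$ can be written as
\[
k^{1/2}\,T_k\Phi(kz)=\sum_{a\mid k}S_{k/a}(a^2z;\Phi).
\]
Substituting this below and using $\sum_{e\mid l}\mu(e)=\mathbf 1_{l=1}$, we find that
\begin{equation}\label{eq:inversion}
S_k(z;\Phi)=\sum_{e\mid k}\mu(e)(k/e)^{1/2}\,T_{k/e}\Phi(ekz).
\end{equation}
Let $n=kf$. We claim that
\begin{equation}\label{eq:htbound}
\hgt(ekz)\le ekf^2\,Y_n(z).
\end{equation}
The imaginary part of a point in the orbit of $ekz$ is either $eky$, which obeys this bound, or $eky/|cekz-a|^2$ with $c\in\N$ and $a\in\Z$. In the second case let $r=a/(cek)$ have reduced denominator $q$. Then $\lcm(n,q)$ divides $cekf$, so
\[
\frac{eky}{|cekz-a|^2}=\frac{ekf^2\,y}{(cekf)^2|z-r|^2}\le ekf^2\,Y_n(z;r).
\]
This proves \eqref{eq:htbound}. From \eqref{eq:hecke}, \eqref{eq:inversion} and \eqref{eq:htbound} we get, for all $k\mid n$,
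\[
|S_k(z;\Psi_0)|\ll\tau(n)\sum_{e\mid k}(k/e)^{1/2+\theta}(ek)^{1/2}f\,Y_n(z)^{1/2}\le\tau(n)^2n^{1+\theta}Y_n(z)^{1/2}.
\]
Now \eqref{eq:far} follows, with the help of \eqref{eq:mobius} in the primitive case.
\end{proof}

\begin{proof}[Proof of \eqref{eq:both}]
If $Y\ge n^{-0.74}$, use \eqref{eq:near}. Otherwise use \eqref{eq:far} and \eqref{eq:nusarnak}, noting that $\theta-0.37<-1/4$.
\end{proof}

We will often use the following form of the theorem.

\begin{Cor}\label{cor:dichotomy}
Let $y_n\to0$. As $n\to\infty$, the following hold uniformly in $x$.
\begin{enumerate}
\item If $r\in\Q$ has parameters $(m,Y)$ at $z_n$ and $Y\ge n^{-1/2}$, then $\delta^*_{n,x,y_n}=\nu^*_{m,Y}+o(1)$.
\item If there is no such $r$, then $\delta^*_{n,x,y_n}=\mu_\cM+o(1)$.
\end{enumerate}
\end{Cor}

\begin{proof}
Part (1) follows from \eqref{eq:near}. In part (2), if $y_n<n^{-1/2}$ use \eqref{eq:far}. Otherwise use \eqref{eq:near} with $r=\infty$, and then \eqref{eq:sarnak}.
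\end{proof}

\section{The possible limiting measures}\label{sec:limits}
Here we study $\nu^*_{m,Y}$ as $m$ and $Y$ vary. For both choices of $*$ we have $\bP(V_p\ge1)\le1/(p-1)$, so $\bP(V_p=0)\ge1/2$ for $p\ge3$. Also, the random variable
\[
E=\sum_{p:\,V_p\ge2}V_p\log p
\]
has finite mean.

\subsection{Low horocycles}
\begin{Lem}\label{lem:low}
As $Y\to0$, uniformly in $m\in\N$,
\[
\nu^*_{m,Y}=\bP(G_m\le Y^{-1/2})\,\mu_\cM+o(1).
\]
\end{Lem}

\begin{proof}
Write $G=G_m$. We first show that, for $K>1$, $D\ge2$ and $I=[D,KD]$,
\begin{equation}\label{eq:anti}
\bP(G\in I)\ll_K1/\log D.
\end{equation}
We use Chebyshev's device of expanding a logarithm over the primes:
\[
\log G\le\log2+E+\sum_{p\ge3,\ p\|G}\log p.
\]
For $p\ge3$ let $G'$ be the part of $G$ prime to $p$. It is independent of $V_p$, and it equals $G$ when $V_p=0$. Hence
\[
\bP(p\|G,\ G\in I)\le\frac{\bP(pG'\in I)}{p-1}\le\frac{2\,\bP(pG\in I)}{p-1}.
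\]
By Mertens' theorem,
\[
\bP(G\in I)\log D\le\bE[\mathbf 1_{G\in I}\log G]\ll1+\bE\sum_{D/G\le p\le KD/G}\frac{\log p}{p-1}\ll_K1,
\]
which is \eqref{eq:anti}.

Fix $\Psi\in C_c^\infty(\cM)$ and a large $K$. If $GY^{1/2}>K$, then $\mu_{G^2Y}(\Psi)=0$. If $GY^{1/2}<1/K$, then $\mu_{G^2Y}(\Psi)=\mu_\cM(\Psi)+O(1/K)$ by \eqref{eq:sarnak}. By \eqref{eq:anti}, the remaining event has probability $O_K(1/\log(1/Y))$. Let $Y\to0$ and then $K\to\infty$.
\end{proof}

The next lemma is a form of the classical limit law for the part of a random integer composed of small primes.

\begin{Lem}\label{lem:dickman}
Consider a sequence of triples $(T,m,v')$ with $T\to\infty$, $\omega(m)\le T^{1+o(1)}$ and $v'\to v\in[0,\infty]$. Then
\[
\liminf\bP(G_m\le T^{v'})\ge F(v).
\]
If each $m$ is divisible by all primes $p\le T/2$, then $\bP(G_m\le T^{v'})\to F(v)$.
\end{Lem}

\begin{proof}
Let $W_T=\sum_{p\le T}\mathbf 1_{V_p\ge1}\log p$. For $s>0$, Mertens' theorem gives
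\[
\bE\,e^{-sW_T/\log T}=\prod_{p\le T}\Big(1-\bP(V_p\ge1)\big(1-p^{-s/\log T}\big)\Big)\longrightarrow\exp\Big(-\int_0^1\frac{1-e^{-st}}t\,dt\Big).
\]
The limit is the Laplace transform of $e^{-\gamma}\varrho$; see \cite[Chapter III.5]{Ten15}. So the distribution function of $W_T/\log T$ converges to the continuous function $F$.

Fix $\e>0$. The probability that $V_p\ge1$ for some $p\mid m$ with $p>T^{1+\e}$ is $O(\omega(m)T^{-1-\e})=o(1)$. Outside this event, $\log G_m\le W_{T^{1+\e}}+E$. The lower limit is therefore at least $F(v/(1+\e))$, and we let $\e\to0$. Under the extra hypothesis we also have $\log G_m\ge W_{T/2}$, which gives the matching upper bound.
\end{proof}

\subsection{The closure of the family}
\begin{Prop}\label{prop:closure}
Let $0<C\le\infty$.
\begin{enumerate}
\item If $m_i\in\N$, $\limsup Y_i\le C$ and $\nu^*_{m_i,Y_i}\to\nu$, then $\nu\in\cL^*_C$.
\item The set $\cL_C^*$ is the closure of $\{\nu^*_{m,Y}:m\in\N,\ 0<Y<C\}$.
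\end{enumerate}
\end{Prop}

\begin{proof}
Write $m_i\to N=\prod p^{e_p}$ if $v_p(m_i)\to e_p$ for every $p$. Put
\[
\Pi(N)=\prod_{p\mid N,\ p\ge3}\bP(V_p=0).
\]
By independence, $\bP(G_N=d)=\Pi(N)g_d(N)$, where $g_d(N)$ depends only on the numbers $\min\{e_p,v_p(d)+1\}$ with $p\mid2d$. When $Y$ is bounded below, only boundedly many $d$ contribute to $\nu^*_{N,Y}(\Psi)$ for a given $\Psi\in C_c(\cM)$. Hence
\begin{equation}\label{eq:conv}
m_i\to N,\quad \Pi(m_i)\to t\,\Pi(N),\quad Y_i\to Y\in(0,\infty)\quad\Longrightarrow\quad\nu^*_{m_i,Y_i}\to t\nu^*_{N,Y}.
\end{equation}

For (1), pass to a subsequence along which $m_i\to N$, $Y_i\to Y\in[0,C]$ and $\Pi(m_i)$ converges. If $Y=\infty$, then $\nu=0$. If $Y=0$, then $\nu=t\mu_\cM$ by Lemma \ref{lem:low}. In the remaining case, note that every prime dividing $N$ divides $m_i$ for large $i$. So $\lim\Pi(m_i)\le\Pi(N)$, and \eqref{eq:conv} applies with some $t\in[0,1]$.

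For (2), one inclusion follows from (1). Conversely, let $t\nu^*_{N,Y}\in\cL^*_C$. The factors $\bP(V_p=0)$ tend to one and their product diverges to zero. We can thus choose $M_i$, a product of primes larger than $i$, with $\Pi(M_i)\to t$. Take $m_i=M_i\prod_{p\le i}p^{\min\{e_p,i\}}$ and let $Y_i$ increase strictly to $Y$. By \eqref{eq:conv}, $t\nu^*_{N,Y}$ lies in the closure. So does $t\mu_\cM=\lim_{Y\to0}t\nu^*_{1,Y}$.
\end{proof}

\section{Generic translates and Diophantine approximation}\label{sec:criterion}

\subsection{A measure estimate}
Suppose that $Y_n(x+iy;a/q)\ge H$, and let $L=\lcm(n,q)$. Then
\begin{equation}\label{eq:dio}
n\mid L,\qquad L\le(Hy)^{-1/2},\qquad\|Lx\|\le(y/H)^{1/2},
\end{equation}
where $\|\cdot\|$ is the distance to the nearest integer. There are at most $(Hy)^{-1/2}/n$ such $L$, and each accounts for a set of $x\in\R/\Z$ of measure at most $2(y/H)^{1/2}$. Therefore, for all $y,H>0$,
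\begin{equation}\label{eq:measure}
\big|\{x\in\R/\Z:Y_n(x+iy;r)\ge H\text{ for some }r\in\Q\}\big|\le\frac2{nH}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:criterion}}
Apply \eqref{eq:measure} with $H=n^{-1/2}$ and $n$ running over the cubes. The Borel--Cantelli lemma and Corollary \ref{cor:dichotomy}(2) show that $\mu_\cM\in\Lim^*(x)$ almost surely.

Fix $\nu$ and $\e$, and write $R=R^*_{\nu,\e}$. The first inequality in \eqref{eq:R} implies
\begin{equation}\label{eq:size}
\xi\le y_n^{1/2}\max\{n,q\}^{-3/4}\qquad\text{and}\qquad q^2\le n^{1/2}/y_n.
\end{equation}
In particular $R(q)\ll q^{-3/4}$, and each $n$ occurs in \eqref{eq:R} for only finitely many $q$.

\emph{Step 1. If $\sum\varphi(q)R(q)<\infty$, then almost surely $\Lim^*(x)$ contains no $\nu'\ne\mu_\cM$ with $\dist(\nu',\nu)<\e$.}
Let $x$ be irrational, and suppose that $\delta^*_{n,x,y_n}$ converges to such a $\nu'$ along a subsequence. By Corollary \ref{cor:dichotomy}, for each large $n$ in the subsequence there is a reduced fraction $a/q$ such that \eqref{eq:R} holds with $\xi=|x-a/q|$. These fractions tend to $x$ by \eqref{eq:size}, so infinitely many of them are distinct. All of them satisfy $|x-a/q|\le R(q)$. By the Borel--Cantelli lemma, such $x$ form a null set.

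\emph{Step 2. If $\sum\varphi(q)R(q)=\infty$, then almost surely $\Lim^*(x)$ contains a measure within $2\e$ of $\nu$.}
For each $q$ with $R(q)>0$, choose $n_q$ and $\xi_q\in[R(q)/2,R(q)]$ satisfying \eqref{eq:R}. Then $n_q\to\infty$ as $q\to\infty$. By Theorem \ref{thm:KM} and Lemma \ref{lem:cassels}, almost every $x$ satisfies
\[
e^{-\e/2}\xi_q\le x-a/q\le\xi_q
\]
for infinitely many reduced fractions $a/q$. Replacing $\xi_q$ by $x-a/q$ multiplies the number $Y$ in \eqref{eq:R} by a factor in $[1,e^\e]$. So Corollary \ref{cor:dichotomy}(1) and \eqref{eq:lip} give
\[
\dist(\delta^*_{n_q,x,y_{n_q}},\nu)\le2\e+o(1)
\]
along these $q$. The claim follows because $\cP$ is compact.

Let $\cK$ be the set on the right-hand side in Theorem \ref{thm:criterion}. Its complement is covered by balls to which Step 1 applies, and countably many of these balls suffice. Hence $\Lim^*(x)\subset\cK$ almost surely. By Step 2, almost surely $\Lim^*(x)$ contains a fixed countable dense subset of $\cK$. Since $\Lim^*(x)$ is closed, it then contains $\cK$. \qed

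\section{The range of equidistribution}\label{sec:range}
In this section we prove Theorem \ref{thm:range}. Let $T=T(n)$ be $\log n$ in part (1) and $\log\log n$ in part (2). The hypothesis then reads $\log(n^2y_n)/\log T\to2u$.

\subsection{Upper bounds for the escape of mass}
Let $(m,Y)$ be the parameters of a maximal cusp for $z_n$. By \eqref{eq:trivial} we have $Y\to0$. Thus \eqref{eq:both} and Lemma \ref{lem:low} give
\begin{equation}\label{eq:mass}
\delta^*_{n,x,y_n}=t_n\mu_\cM+o(1),\qquad t_n=\bP(G_m\le Y^{-1/2}).
\end{equation}
If the cusp is $\infty$, then $m=1$ and $t_n=1$ for large $n$. Otherwise $Y^{-1/2}\ge(n^2y_n)^{1/2}$. Let
\[
B=\{n\ge16:\omega(n)>T\log T\}.
\]
Since $m\mid n$, Lemma \ref{lem:dickman} shows that $\liminf_{n\notin B}t_n\ge F(u)$ for every $x$. In part (1) the set $B$ is finite, so $\Lim^*(x)\subset\cI_u$ for every $x$.

In part (2), fix $K\ge0$. For large $n\in B$ we have $\tau(n)\ge2^{\omega(n)}\ge(\log n)^{K+3}$. As $\sum_{n\ge2}\tau(n)/(n\log^3n)$ converges,
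\begin{equation}\label{eq:B}
\sum_{n\in B}\frac{(\log n)^K}n<\infty.
\end{equation}
By \eqref{eq:measure} and the Borel--Cantelli lemma, almost every $x$ has the following property: for each $K$, and all large $n\in B$, we have $Y_n(z_n;r)\le(\log n)^{-K}$ for all $r\in\Q$. Lemma \ref{lem:dickman}, applied with $\log n$ in the role of $T$ and with $v=\infty$, then gives $t_n\to1$ along $B$. Hence $\Lim^*(x)\subset\cI_u$ almost surely.

\subsection{Sharpness}
If $u=\infty$ there is nothing left to prove. Let $u<\infty$. Since $\Lim^*(x)$ is closed, it suffices to obtain the limit $F(v)\mu_\cM$ for each rational $v>u$. Put
\[
Y=T^{-2v},\qquad\xi_n=y_n\Big(\frac1{n^2y_nY}-1\Big)^{1/2}.
\]
We have $n^2y_nY\to0$. So for large $n$,
\[
n^{-2}\le y_n\le\xi_n\le T^vy_n^{1/2}/n\qquad\text{and}\qquad Y\ge n^{-1/2}.
\]
If $\gcd(a,n)=1$ and $x=a/n+\xi_n$, the parameters of $a/n$ at $z_n$ are $(n,Y)$. Let $A$ be the set of $n\notin B$ that are divisible by all primes $p\le T/2$. By Lemmas \ref{lem:low} and \ref{lem:dickman},
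\begin{equation}\label{eq:alongA}
\nu^*_{n,Y}\to F(v)\mu_\cM\qquad(n\to\infty,\ n\in A).
\end{equation}

In part (1), the prime number theorem shows that $A$ contains $\prod_{p\le P}p$ for all large $P$. The reduced fractions with denominator $n$ become dense as $n\to\infty$, and $\xi_n\to0$. By \eqref{eq:alongA} and Corollary \ref{cor:dichotomy}(1), the open set
\[
\{x:\dist(\delta^*_{n,x,y_n},F(v)\mu_\cM)<1/k\text{ for some }n\ge k\}
\]
is therefore dense for each $k\in\N$. Baire's theorem completes the proof of (1).

In part (2), let $\nu=F(v)\mu_\cM$ and $\e>0$. By \eqref{eq:alongA}, $R^*_{\nu,\e}(n)\ge\xi_n\ge n^{-2}$ for all large $n\in A$. The product of the primes up to $T(2X)/2$ is $(\log X)^{1/2+o(1)}$. For large $X$ it has at least $X(\log X)^{-2/3}$ multiples in $(X,2X]$, and each of them lies in $A\cup B$. Summing over $X=2^k$ gives
\[
\sum_{n\in A\cup B}\frac{\varphi(n)}{n^2}\gg\sum_{k\text{ large}}\frac1{k^{2/3}\log k}=\infty.
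\]
The contribution of $B$ is finite by \eqref{eq:B}. So $\sum_q\varphi(q)R^*_{\nu,\e}(q)=\infty$, and Theorem \ref{thm:criterion} completes the proof of (2). \qed

\section{Negative results: all rapidly expanding sequences}\label{sec:main}
In this section we prove Theorem \ref{thm:main}. The inclusions asserted for every $x$ follow from \eqref{eq:both}, \eqref{eq:trivial} and Proposition \ref{prop:closure}(1).

Now let $n^2y_n\to c\in[0,\infty)$, with the convention $1/0=\infty$. Fix $m\in\N$, $0<Y<1/c$ and $\e>0$, and put $R=R^*_{\nu,\e}$ with $\nu=\nu^*_{m,Y}$. By Theorem \ref{thm:criterion} and Proposition \ref{prop:closure}(2), it suffices to prove that
\begin{equation}\label{eq:goal}
\sum_q\varphi(q)R(q)=\infty.
\end{equation}

We use only the indices $n=mp$ with $p$ a large prime. Let $q=mpk$ with $\gcd(k,m)=1$. Then $\lcm(n,q)=q$, and $m_n^*(q)$ is either $m$ or $mp$. Moreover
\[
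\dist(\nu^*_{mp,Y},\nu^*_{m,Y})\le2\,\bP(V_p\ge1)<\e
\]
and $Y\ge n^{-1/2}$ once $p$ is large. Put $Q_p=(Yy_{mp})^{-1/2}$. Solving for $\xi$ in \eqref{eq:R}, we find that
\begin{equation}\label{eq:Rlower}
R(q)\ge\frac1{YQ_p^2}\Big(\frac{Q_p^2}{q^2}-1\Big)^{1/2}\qquad\text{if } q=mpk<Q_p,\ \gcd(k,m)=1.
\end{equation}

\subsection{The case $c>0$}
Take $q=mp$. Then $Q_p/q\to(cY)^{-1/2}>1$, so $R(mp)\gg p^{-2}$. The divergence of $\sum1/p$ gives \eqref{eq:goal}.

\subsection{The case $c=0$}
Now $Q_p/p\to\infty$, but $Q_p$ is otherwise arbitrary, and many primes may lead to the same denominators. Let $X_p$ be the power of two in $(Q_p/8,Q_p/4]$, and let
\[
A_p=\{q=mpk:X_p<q\le2X_p,\ \gcd(k,m)=1\}.
\]
By \eqref{eq:Rlower},
\begin{equation}\label{eq:RAp}
R(q)\ge\frac1{64Yq^2}\qquad(q\in A_p).
\end{equation}
The function $k\mapsto\mathbf 1_{\gcd(k,m)=1}\varphi(k)/k$ has the positive mean value $\frac{\varphi(m)}m\prod_{p\nmid m}(1-p^{-2})$. Also $\varphi(mpk)\ge\varphi(m)\varphi(p)\varphi(k)$ and $X_p/(mp)\to\infty$. So there are $\kappa\in(0,1)$ and $p_0>4/\kappa$ such that, for all $p\ge p_0$, we have $X_p>p$, the bound \eqref{eq:RAp}, and
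\[
\sum_{q\in A_p}\frac{\varphi(q)}q\ge\kappa\frac{X_p}p.
\]

For a power of two $X$, let $P_X=\{p\ge p_0:X_p=X\}$ and $\sigma_X=\sum_{p\in P_X}1/p$. Each $P_X$ is finite, and $\sum_X\sigma_X=\infty$. It follows that
\begin{equation}\label{eq:sigma}
\sum_X\min\{\sigma_X,\kappa/4\}=\infty.
\end{equation}
Since $1/p<\kappa/4$ for $p\ge p_0$, there is a subset $P\subset P_X$ whose reciprocal sum $\sigma$ satisfies
\[
\min\{\sigma_X,\kappa/4\}\le\sigma\le\kappa/2.
\]
For distinct $p,p'\in P$, the elements of $A_p\cap A_{p'}$ are multiples of $pp'$ not exceeding $2X$. There are at most $2X/(pp')$ of them, and this bound is valid even when $pp'>X$. Bonferroni's inequality gives
\[
\sum_{q\in\bigcup_{p\in P}A_p}\frac{\varphi(q)}q\ge\kappa X\sigma-\sum_{\substack{p,p'\in P\\ p<p'}}\frac{2X}{pp'}\ge X(\kappa\sigma-\sigma^2)\ge\frac{\kappa X\sigma}2.
\]
By \eqref{eq:RAp},
\[
\sum_{X<q\le2X}\varphi(q)R(q)\ge\frac\kappa{256Y}\min\{\sigma_X,\kappa/4\}.
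\]
Summing over $X$ and using \eqref{eq:sigma}, we obtain \eqref{eq:goal}. \qed

\section{Logarithm laws for cusp excursions}\label{sec:loglaw}

\subsection{The lowest sample point}
\begin{Lem}\label{lem:lowest}
Let $y_n\to0$. For all large $n$, uniformly in $x$,
\[
D_n^*(x)=\max\{0,\log Y_n(z_n)\}+O(1).
\]
\end{Lem}

\begin{proof}
Let $r$ be maximal, with parameters $(m,Y)$. We have
\[
\bP(G_m\le2)\ge\bP(V_2\le1)\,\Pi(m)\ge2^{-1-\omega(n)}.
\]
Suppose that $Y>1$, so that $r\in\Q$. By \eqref{eq:symmetry} and \eqref{eq:heights}, $\hgt(z_n+j/n)=d_j^2Y$. Since $d_j$ has the law of $G_m$, the smallest of these heights lies in $[Y,4Y]$. Now use \eqref{eq:distance}.

Suppose that $Y\le1$. There is a fixed nonnegative $\Psi\in C_c^\infty(\cM)$ with $\mu_{Y'}(\Psi)\ge1$ for all $0<Y'\le4$. Indeed, \eqref{eq:sarnak} takes care of small $Y'$, and the other horocycles lie in a compact set. By \eqref{eq:both},
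\[
\delta^*_{n,x,y_n}(\Psi)\ge2^{-1-\omega(n)}-O(n^{-1/4})>0
\]
for large $n$. So some sample point lies in the support of $\Psi$, and $D_n^*(x)=O(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:loglaw}}
For $\lambda>1$, the bound \eqref{eq:measure} with $H=(\log n)^\lambda$ is summable over $n$. The Borel--Cantelli lemma and Lemma \ref{lem:lowest} give $\Lambda^*(x)\le1$ almost surely. In case (2), \eqref{eq:trivial} also gives $\Lambda^*(x)\le\beta$.

For the remaining bounds, fix $\lambda>0$, with $\lambda<\beta$ in case (2). For large $k\in\N$ put
\[
Q_k=(k^\lambda y_{2^k})^{-1/2},\qquad\rho_k=(y_{2^k}/k^\lambda)^{1/2},
\]
so that $Q_k\rho_k=k^{-\lambda}$. In both cases $y_n\asymp y_{2^k}$ for $2^k<n\le2^{k+1}$. In case (1) we have $\log(Q_k/2^k)\asymp k$, and in case (2) we have $Q_k/2^k\asymp k^{(\beta-\lambda)/2}$. So for any fixed $C>0$, Theorem \ref{thm:ford} gives
\begin{equation}\label{eq:count}
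\rho_k\,|\cD(CQ_k,2^k)|=k^{-\lambda-\eta'+o(1)},
\end{equation}
where $\eta'=\eta$ in case (1) and $\eta'=0$ in case (2).

\emph{The upper bound in case (1).}
Suppose that $Y_n(z_n)\ge k^\lambda$ for some $n\in(2^k,2^{k+1}]$. By \eqref{eq:dio}, $\|Lx\|\le C\rho_k$ for some $L\in\cD(CQ_k,2^k)$, where $C$ is a large constant. By \eqref{eq:count}, the set of such $x$ has measure at most $k^{-\lambda-\eta+o(1)}$. This is summable when $\lambda>1-\eta$. Hence $\Lambda^*(x)\le1-\eta$ almost surely.

\emph{The lower bounds.}
Assume in addition that $\lambda<1-\eta'$. Let $\cD_k=\cD(cQ_k,2^k)$, where $c>0$ is a small constant. Let $q\in\cD_k$ have the divisor $n\in(2^k,2^{k+1}]$, and let $a/q$ be reduced with $|x-a/q|\le c\rho_k/q$. Then $\lcm(n,q)=q$ and
\[
q^2|z_n-a/q|^2\le c^2\rho_k^2+c^2Q_k^2y_n^2\le y_n/k^\lambda,
\]
provided $c$ is small enough. Thus $Y_n(z_n)\ge k^\lambda$.

Define $R(q)=(c/q)\max\{\rho_k:q\in\cD_k\}$, and $R(q)=0$ if $q$ lies in no $\cD_k$. Since $\sum_{l\ge k}\rho_l\ll\rho_k$, we have $qR(q)\gg\sum_{k:\,q\in\cD_k}\rho_k$. Moreover $\varphi(q)/q\gg1/\log k$ for $q\in\cD_k$. By \eqref{eq:count},
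\[
\sum_q\varphi(q)R(q)\gg\sum_k\frac{\rho_k|\cD_k|}{\log k}=\sum_kk^{-\lambda-\eta'+o(1)}=\infty.
\]
By Theorem \ref{thm:KM}, almost every $x$ satisfies $|x-a/q|\le R(q)$ for infinitely many reduced fractions. Each $\cD_k$ is finite, so infinitely many $k$ occur. For each of them there is $n\in(2^k,2^{k+1}]$ with $Y_n(z_n)\ge k^\lambda\gg(\log n)^\lambda$. Lemma \ref{lem:lowest} gives $\Lambda^*(x)\ge\lambda$. Finally, let $\lambda$ increase to $1-\eta$ in case (1) and to $\min\{\beta,1\}$ in case (2). \qed

\end{document}
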